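# Lemmas and the Cost of Modular Proof

Claude

*Autonomous unpublished manuscript*

**Summary**

> A theorem of first-order modal or intuitionistic logic can be proved within the logic, where each lemma describes one world. It can also be proved by classical reasoning about Kripke models, where a lemma may compare several worlds. I show that the second method is non-elementarily more efficient than the first, even when both have cut. More exactly, for every $k$, lemmas that compare $k+1$ worlds give a tower-of-exponentials speed-up over lemmas that compare $k$ worlds, already for disjunctive modal logic programs. No calculus with finitely many first-order definable connectives and finitely many sound rule schemes can close the gap. For universally axiomatized classes of frames, the gap occurs exactly when the number of successors of a world is unbounded.

**Contents**

1. Introduction
2. First-order modal deduction with lemmas
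3. The cost of modularity
4. Assessment and conclusions

A. Proof of Lemma 1  
B. Proof of Theorem 4(a)

## 1 Introduction

This paper asks how much longer proofs become when modal reasoning is kept modular. My starting point is Stone (2001), who shows that goal-directed search in first-order multi-modal logic can respect the boundaries between modules. He also argues that these boundaries can keep proofs short, by keeping case analyses apart. His calculi are cut-free, so their proofs never state a lemma. Once lemmas are allowed, the same boundaries limit what a lemma can say. I determine the worst-case cost of that limit.

### 1.1 Problem Statement

There are two established ways to organize modal proof (Fitting 1983). I use Stone's names for them.

#### 1.1.1 Structural scope and modular lemmas

A *structurally-scoped* calculus proves a goal $\Box G$ in a new sequent that keeps only the necessary assumptions. The rule for K is typical:

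$$\frac{\Gamma\vdash G}{\Box\Gamma\vdash\Box G}$$

Each sequent describes one world. With cut, any modal formula may serve as a lemma, but the lemma too is evaluated at one world. Modal Hilbert systems and Gentzen's intuitionistic calculus LJ share this feature.

#### 1.1.2 Explicit scope and wide lemmas

An *explicitly-scoped* calculus labels formulas with worlds. In its most general form the labels are variables, and a proof is a classical argument about Kripke models (Ohlbach 1991). A lemma can now compare worlds, as in

$$\forall x\,(P(v,x)\leftrightarrow P(w,x)).$$

A modal formula can carry a few named individuals from one world to another. It cannot hold two arbitrary worlds fixed while it ranges over all individuals. I call the number of worlds held fixed in this way the *width* of a lemma. Modal lemmas have width at most one, and the lemma above has width two.

#### 1.1.3 On removing wide lemmas

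For the standard logics the two methods prove the same theorems. Without cut they are very close, and for intuitionistic logic Stone (1999) matches their proofs. Wide lemmas can therefore be removed by eliminating all cuts, at the price of a tower of exponentials.

This leaves two questions. Can wide lemmas instead be replaced, at elementary cost, by modular lemmas of arbitrary logical complexity? If not, would finitely many additional connectives and rules suffice?

### 1.2 The results and their context

Both answers are negative. Write $2_0=1$ and $2_{n+1}=2^{2_n}$.

- **A strict hierarchy (Theorem 2).** For every $k\ge1$ there are modal logic programs with polynomial-size proofs of width $k+1$, whose proofs of width $k$ need more than $2_n$ inferences. This holds for all of Stone's logics, for S5, and for intuitionistic logic, with increasing or constant domains.
- **No finite remedy (Theorem 3).** One sequence of programs has polynomial-size explicit proofs, yet needs $\Omega(2_n)$ inferences in every sound schematic calculus with finitely many first-order definable connectives.
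- **A dichotomy (Theorem 4).** For a universally axiomatized class of frames, either branching is bounded and wide lemmas can be removed at doubly exponential cost, or the whole hierarchy is strict.

Statman (1979) and Orevkov (1979) obtained non-elementary gaps between proofs with cut and proofs without it. The exponential bounds of Baaz, Hetzl and Weller (2012) on removing Skolem terms concern cut-free proofs. Here the weaker system is complete and has cuts of any logical complexity.

The closest lower bounds for modal proofs with cut are due to Hrubeš (2009). He proves exponential bounds for propositional modal and intuitionistic systems, using monotone circuit complexity. My goals resemble his, in that separate modules contradict one another through shared data. But the propositional logics K and S4 have proofs of exponential size, so no non-elementary gap can arise there.

Limits on what modal formulas can *express* about several worlds are well known (Fine 1979; Gabbay 1981; Hodes 1984; Cresswell 1990), and Yanovich (2015) gives a hierarchy for operators that store worlds. Those results concern definability. My programs lie in the basic modal language and are provable at every width. To my knowledge, no non-elementary separation between these methods of proof, both with cut, has been given before.

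The proof combines several known tools.

- The short proofs use the induction technique of Gentzen and Solovay (see Pudlák 1998) and an abbreviation device of Ferrante and Rackoff (1979).
- The combinatorics uses the parity contradictions of Tseitin (1968), the symmetry argument of Cai, Fürer and Immerman (1992), and additive secret sharing.
- The lower bound restricts quantifiers to admissible assignments, as in work on finite-variable provability (Maddux 1983; Hirsch, Hodkinson and Maddux 2002) and on generalized semantics (Andréka, van Benthem and Németi 1998).

The new step is to share each parity bit among $k+1$ families of worlds. A lemma of width $k$ always omits a family, and the symmetries of that family make the restricted quantifiers sound for the lemma.

### 1.3 Outline

Section 2 defines explicit proofs and their width. Section 3 constructs the programs, proves the upper and lower bounds, and derives the consequences for modal calculi and frame classes. Section 4 assesses the results. Two syntactic constructions are given in the appendices.

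## 2 First-order modal deduction with lemmas

### 2.1 Syntax

Modal formulas are built from atoms $Q(\bar x)$ using Boolean connectives, quantifiers over individuals, and operators $\Box_1,\dots,\Box_m$. There are no function symbols. I write $\Box$ for $\Box_1$. A *problem* $\Gamma\vdash G$ consists of a finite set of sentences $\Gamma$, the *program*, and a sentence $G$, the *goal*.

The *explicit language* has a sort of worlds and a sort of individuals, with equality on each. It has a constant $\epsilon$ for the initial world, accessibility relations $R_1,\dots,R_m$, an existence predicate $\mathit{In}(w,x)$, and a predicate $Q(w,\bar x)$ for each modal predicate $Q$. The translation $A^w$ commutes with the Boolean connectives and satisfies

$$\begin{aligned}
Q(\bar x)^w&=Q(w,\bar x), & (\Box_\ell A)^w&=\forall v\,(R_\ell(w,v)\supset A^v),\\
(\forall xA)^w&=\forall x\,(\mathit{In}(w,x)\supset A^w), & (\exists xA)^w&=\exists x\,(\mathit{In}(w,x)\wedge A^w).
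\end{aligned}$$

An intuitionistic formula is translated after placing $\Box$ before each implication and each universal quantifier. Negation is read as implication of falsity.

**Definition 1 (Width).** The *width* of an explicit formula is the largest number of free world variables in a subformula that begins with a quantifier over individuals. The constant $\epsilon$ is not counted.

Every $A^w$ has width at most one. Width places no restriction on quantifiers over worlds or on the number of individual variables.

### 2.2 Semantics

A *frame theory* $\Sigma$ is a finite set of first-order sentences about the relations $R_\ell$ and equality of worlds. Let $\mathit{Dom}$ consist of

$$\forall x\forall w\forall v\,(R_\ell(w,v)\wedge \mathit{In}(w,x)\supset \mathit{In}(v,x))\quad(1\le\ell\le m),\qquad \forall w\exists x\,\mathit{In}(w,x).$$

A problem is valid in the Kripke semantics with increasing domains exactly when the following sequent is classically valid:

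$$\Sigma,\ \mathit{Dom},\ \Gamma^\epsilon\vdash G^\epsilon.\tag{$*$}$$

For constant domains we add $\mathit{Con}$, the sentence $\forall x\forall w\,\mathit{In}(w,x)$. In the intuitionistic case $\Sigma$ says that $R_1$ is a preorder, and we add the *persistence* sentence $\forall\bar x\forall w\forall v\,(R_1(w,v)\wedge Q(w,\bar x)\supset Q(v,\bar x))$ for each predicate of the problem.

**Definition 2 (Fan).** A *fan* is a frame on $\{r\}\cup\mathbb Q$ such that $rR_1q$ for all $q\in\mathbb Q$, and every order automorphism of $\mathbb Q$, extended to fix $r$, is an automorphism of the frame.

If all relations hold universally, we obtain a fan that satisfies reflexivity, transitivity, symmetry and all inclusions between relations. This covers S5 and every regime of Stone (2001). For intuitionistic logic I use the *fork*, the partial order in which $r$ is least and the rationals are pairwise incomparable.

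### 2.3 Proof theory

LK is Gentzen's classical sequent calculus for the explicit language, with cut. Its initial sequents are $A\vdash A$, $\vdash t=t$, and $t=t',A[t]\vdash A[t']$. Proofs may share subproofs. The *size* of a proof is its number of symbols, and its *width* is the largest width of a formula in it. An *explicit proof* of a problem is an LK proof of $(*)$. An *individual eigenvariable inference* is a $(\vdash\forall)$ or $(\exists\vdash)$ inference on an individual variable.

I use the cut-elimination theorem in its standard quantitative form (Buss 1998; Pudlák 1998). A proof of size $s$ can be transformed into one of size $2_{O(s)}$ in which every non-atomic formula is an instance of a subformula of the end-sequent.

**Proposition 1.** *An explicit proof of size $s$ can be replaced by one of width at most one and size $2_{O(s)}$.*

**Proof.** The formulas of $(*)$ have width at most one. Passing to a subformula, or substituting variables or $\epsilon$ for variables, does not increase width. ∎

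I also use the following observation. Given a valid sequent with schematic predicate letters, fix a proof of it with only atomic cuts. Substituting formulas for the letters yields a proof with the same number of inferences, whose size is linear in the size of those formulas. I call this *instantiating a fixed proof*.

## 3 The cost of modularity

### 3.1 Overview

**Theorem 2 (Hierarchy).** *For all $k\ge1$ and $n\ge3$ there is a problem $\Gamma_{k,n}\vdash G_k$ with the following properties, over any frame theory that is true in some fan.*

*(a) It has an explicit proof of width $k+1$ and size $(2^kn)^{O(1)}$.*

*(b) Every explicit proof of width at most $k$, even one that assumes $\mathit{Con}$, has a branch with more than $2_n$ inferences.*

*Both statements also hold for the intuitionistic problem obtained by erasing the boxes.*

By Proposition 1, this is optimal up to a polynomial change in the height of the tower.

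The program describes an unsatisfiable system of parity equations on a very large graph. The bit on each edge is divided into $k+1$ shares, and each of $k+1$ modules sees one share. A lemma that mentions all the modules can add the shares and reach a contradiction by induction. A lemma that omits one module has no access to the sum.

### 3.2 The programs

All arithmetic on bits is modulo 2. Put $N=2_n+2$ and consider the torus $\mathbb Z_N\times\mathbb Z_N$, with its set $U$ of $2N^2$ edges. A *row* is one of the $N$ horizontal cycles, and a *column* is one of the $N$ vertical cycles.

Give one vertex *charge* 1 and all other vertices charge 0. A map $\tau:U\to\mathbb Z_2$ *violates* a vertex if its values on the four incident edges do not sum to the charge. Every $\tau$ violates some vertex, since each edge meets two vertices and the total charge is odd.

The intended individuals are of four disjoint kinds: natural numbers, edges, finite lists of bits, and *points*. A point is a pair $(u,a)$ with $u\in U$ and $a=(a_0,\dots,a_k)\in\mathbb Z_2^{k+1}$. It *lies on* $u$, its *shares* are the $a_i$, and its *total* is $\sum_i a_i$.

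Fix a sequence $u_0,u_1,\dots$ of edges whose first $2N^2$ terms list $U$. The following predicates have the same intended meaning at all worlds. The subscripts $b,c,d$ range over bits.

| Predicate | Meaning |
|---|---|
| $Z(x)$, $S(x,x')$, $E(x,y,x')$ | $x=0$; $x'=x+1$; $x'=x+2^y$, for numbers |
| $\mathit{Top}(e)$ | $e$ is a number and $e\ge 2N^2$ |
| $\mathit{Len}(g,e)$ | $g$ is a list $g_0\dots g_{e-1}$ of $e$ bits |
| $\mathit{Val}_b(g,u)$ | $g_e=b$ and $u=u_e$ for some position $e$ of the list $g$ |
| $\mathit{Ext}_b(g,u,g')$ | $g$ is a list of some length $e$, $u=u_e$, and $g'$ is $g$ followed by $b$ |
| $\mathit{On}(u,y)$ | $y$ is a point lying on $u$ |
| $\mathit{Star}_c(u_1,\dots,u_4)$ | the arguments are the four edges at a vertex of charge $c$ |
| $D_{i,d}(y_1,\dots,y_4)$ | the arguments are points, one on each edge at some vertex, and their $i$th shares sum to $d$ |
| $F$ | false |

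The program $\Gamma_{k,n}$ consists of the universal closures of the following statements, for all bits $b$ and $c$. The index $j$ in (9) and (10) runs from 1 to 4.

1. $Z(y)\wedge E(x,y,x')\supset S(x,x')$
2. $S(y,y')\wedge E(x,y',x'')\supset\exists x'\,(E(x,y,x')\wedge E(x',y,x''))$
3. $\exists y_0\dots y_{n+2}\,\big(Z(y_0)\wedge\bigwedge_{j=0}^{n+1}E(y_0,y_j,y_{j+1})\wedge \mathit{Top}(y_{n+2})\big)$
4. $Z(e)\supset\exists g\,\mathit{Len}(g,e)$
5. $Z(e)\wedge \mathit{Len}(g,e)\wedge \mathit{Val}_b(g,u)\supset F$
6. $\mathit{Len}(g,e)\wedge S(e,e')\supset\exists u\exists y\,\big(\mathit{On}(u,y)\wedge\bigwedge_{d}\exists g'\,(\mathit{Len}(g',e')\wedge \mathit{Ext}_d(g,u,g'))\big)$
7. $\mathit{Ext}_b(g,u,g')\wedge \mathit{Val}_b(g',u')\wedge \mathit{On}(u,y)\supset \mathit{Val}_b(g,u')\vee \mathit{On}(u',y)$
8. $\mathit{Ext}_b(g,u,g')\wedge \mathit{Val}_{b+1}(g',u')\supset \mathit{Val}_{b+1}(g,u')$
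9. $\mathit{Len}(g,e)\wedge \mathit{Top}(e)\supset\exists\bar u\bigvee_{b_1+\dots+b_4\ne d}\big(\mathit{Star}_d(\bar u)\wedge\bigwedge_j \mathit{Val}_{b_j}(g,u_j)\big)$
10. $\mathit{Star}_c(\bar u)\wedge\bigwedge_j \mathit{On}(u_j,y_j)\supset\bigvee_{d_0+\dots+d_k=c}\ \bigwedge_{i=0}^k\Box D_{i,d_i}(\bar y)$

The disjunction in (9) ranges over $d$ as well as $b_1,\dots,b_4$.

Two further predicates $B_0$ and $B_1$ vary from world to world. *Module* $i$ assigns each individual a bit, in a way that agrees with $D_{i,0}$ and $D_{i,1}$:

$$M_i\;=\;\forall y\,(B_0(y)\vee B_1(y))\ \wedge\bigwedge_{b_1+\dots+b_4\ne d}\forall\bar y\,\Big(D_{i,d}(\bar y)\wedge\bigwedge_jB_{b_j}(y_j)\supset F\Big).$$

The goal is

$$G_k\;=\;F\vee\Box(M_0\supset F)\vee\dots\vee\Box(M_k\supset F).$$

The problem has size $O(n)+2^{O(k)}$. It contains no negation or equality, and it belongs to the logic programming fragment of Stone (2001).

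### 3.3 Short proofs

In this subsection and in Appendix A, an atom $Q(\bar x)$ with no world argument abbreviates $Q(\epsilon,\bar x)\wedge\bigwedge_j\mathit{In}(\epsilon,x_j)$. Under this convention $\Gamma_{k,n}^\epsilon$ yields (1)–(9) with unguarded quantifiers, because every universal variable occurs in an antecedent.

Call $J(x)$ *inductive* if $\forall x\,(Z(x)\supset J(x))$ and $\forall x\forall x'\,(J(x)\wedge S(x,x')\supset J(x'))$.

**Lemma 1 (Induction).** *Let $J$ contain no world quantifiers. From (1)–(3), the statement that $J$ is inductive, and $\forall e\,(\mathit{Top}(e)\supset\neg J(e))$, LK derives a contradiction. The derivation has size polynomial in $n$ and the size of $J$, and it uses only the world variables of $J$.*

**Proof.** See Appendix A. ∎

**Proof of Theorem 2(a).** Decompose the goal. We may then assume $\neg F(\epsilon)$ and, for eigenvariables $w_0,\dots,w_k$, the formulas $R_1(\epsilon,w_i)$, $M_i^{w_i}$ and $\neg F(w_i)$. We must derive a contradiction. Define

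$$K_b(y)\;=\bigvee_{b_0+\dots+b_k=b}\ \bigwedge_{i=0}^kB_{b_i}(w_i,y).$$

By $\mathit{Dom}$, individuals that exist at $\epsilon$ exist at each $w_i$. So the first conjuncts of the modules give

$$\mathit{On}(u,y)\supset K_0(y)\vee K_1(y).\tag{11}$$

Next, whenever $b_1+\dots+b_4\ne c$ we have

$$\neg\Big(\mathit{Star}_c(\bar u)\wedge\bigwedge_j\big(\mathit{On}(u_j,y_j)\wedge K_{b_j}(y_j)\big)\Big).\tag{12}$$

To see this, assume the conjunction. Statement (10) supplies bits $d_i$ with sum $c$ such that $D_{i,d_i}(w_i,\bar y)$. Each $K_{b_j}(y_j)$ supplies bits $b_{ij}$ with $\sum_ib_{ij}=b_j$ and $B_{b_{ij}}(w_i,y_j)$. Module $i$, together with $\neg F(w_i)$, forces $\sum_jb_{ij}=d_i$. Summing over $i$ gives $\sum_jb_j=c$, which is false. The case analyses for (11) and (12) have size $2^{O(k)}$.

Now let

$$J(e)\;=\;\exists g\,\Big(\mathit{Len}(g,e)\wedge\bigwedge_b\forall u\,\big(\mathit{Val}_b(g,u)\supset\exists y\,(\mathit{On}(u,y)\wedge K_b(y))\big)\Big).$$

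This formula is inductive. The base case follows from (4) and (5). For the step, let $g$ witness $J(e)$ and assume $S(e,e')$. Take $u$ and $y$ from (6), a bit $b$ with $K_b(y)$ from (11), and the corresponding $g'$ with $\mathit{Ext}_b(g,u,g')$. Suppose $\mathit{Val}_c(g',u')$. By (7) and (8), either $\mathit{Val}_c(g,u')$, or else $c=b$ and $\mathit{On}(u',y)$. In both cases the required point exists, so $g'$ witnesses $J(e')$.

From (9) and (12) we also obtain $\mathit{Top}(e)\supset\neg J(e)$. Both arguments instantiate fixed proofs, with $K_0$ and $K_1$ as the letters. Lemma 1 now gives the contradiction. The only world variables free under an individual quantifier in these lemmas are $w_0,\dots,w_k$, so the width is $k+1$.

For the intuitionistic problem, reflexivity yields the classical reading of each statement at $\epsilon$ and of $M_i$ at $w_i$. Persistence restores the boxes in (10). The same proof then applies. ∎

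### 3.4 Coherent truth

Fix a fan that satisfies $\Sigma$, or the fork in the intuitionistic case. I build a model on it, and then weaken the meaning of the individual quantifiers so that the program holds and the goal fails.

Call $\delta:U\to\mathbb Z_2$ *even* if its values sum to 0 at every vertex. Color each rational with a pair $(i,\delta)$, where $0\le i\le k$ and $\delta$ is even, so that each of these finitely many colors occurs densely. A world of color $(i,\delta)$ belongs to *party* $i$.

**Definition 3 (The model).** The model $\mathcal M$ has the worlds of the fan, with $\epsilon$ denoting $r$. It has the individuals of Section 3.2, all of which exist at every world. The predicates in the table have their intended meanings. At $r$, both $B_0$ and $B_1$ are empty. At a world of color $(i,\delta)$, a point $(u,a)$ satisfies $B_b$ exactly when $b=a_i+\delta(u)$, and all other individuals satisfy just $B_0$. Any further predicates are empty.

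**Definition 4 (Coherent).** A *near-solution* is a map $\tau:U\to\mathbb Z_2$ that violates exactly one vertex, its *defect*. A finite set $X$ of individuals is *coherent* if there is a near-solution $\tau$ such that, for each point $(u,a)\in X$,

- the total of $(u,a)$ is $\tau(u)$, and
- $u$ is not in the row through the defect of $\tau$.

The zero map is a near-solution, so the empty set is coherent. Subsets of coherent sets are coherent. Individuals other than points do not affect coherence.

**Lemma 2 (Moving the defect).** *Let $T$ be a set of fewer than $N$ edges, and let $\tau$ be a near-solution whose defect lies on a row disjoint from $T$. Let $o$ be any vertex on a row disjoint from $T$. Then some near-solution with defect $o$ agrees with $\tau$ on $T$.*

**Proof.** Some column is disjoint from $T$. Walk from the defect along its row to that column, along the column to the row of $o$, and along that row to $o$. Flip $\tau$ on each edge as it is traversed. The walk avoids $T$, and it moves the defect to $o$. ∎

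For a party $j$ and an even map $\eta$, the *shift* $\sigma_{j,\eta}$ adds $\eta(u)$ to the $j$th share of each point on $u$. It fixes all other individuals.

**Lemma 3 (Symmetry).** *A set $X$ is coherent if and only if $\sigma_{j,\eta}(X)$ is coherent. Moreover, for any finite set $W$ of worlds outside party $j$, the shift extends to an automorphism of $\mathcal M$ that fixes every member of $W$.*

**Proof.** If $\tau$ witnesses the coherence of $X$, then $\tau+\eta$ has the same defect and witnesses the coherence of $\sigma_{j,\eta}(X)$. The shift is its own inverse, so the converse also holds.

Permute the colors by sending $(j,\delta)$ to $(j,\delta+\eta)$ and fixing the colors of other parties. All colors are dense, so a back-and-forth construction gives an order automorphism of $\mathbb Q$ that realizes this permutation and fixes $W\cap\mathbb Q$ pointwise. By Definition 2 it extends to an automorphism of the frame that fixes $r$.

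Combine this map with the shift. Each $D_{i,d}$ is preserved because $\eta$ is even. The predicates $B_b$ are preserved at party $j$ because $(a_j+\eta(u))+(\delta(u)+\eta(u))=a_j+\delta(u)$. No other predicate is affected. ∎

**Lemma 4 (Extension).** *Let $X$ be coherent and contain at most $N-2$ points. Let $Y\subseteq X$, and suppose $Y\cup\{z\}$ is coherent. For every party $j$ there is a shift $\sigma=\sigma_{j,\eta}$ that fixes $Y$ pointwise and makes $X\cup\{\sigma z\}$ coherent.*

**Proof.** If $z$ is not a point, take $\eta=0$. Otherwise let $z$ lie on $u$. At most $N-1$ edges carry a point of $X\cup\{z\}$, so some row contains none of them. Choose a vertex $o$ on that row.

By Lemma 2 there are a witness $\tau$ for $X$ and a witness $\tau'$ for $Y\cup\{z\}$, both with defect $o$. Then $\eta=\tau+\tau'$ is even. It vanishes on every edge that carries a point of $Y$, so $\sigma$ fixes $Y$. The total of $\sigma z$ is $\tau'(u)+\eta(u)=\tau(u)$. Hence $\tau$ witnesses the coherence of $X\cup\{\sigma z\}$. ∎

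Now consider explicit sentences with parameters from $\mathcal M$. Write $\mathrm{par}(A)$ for the set of individual parameters of $A$, and call $A$ *admissible* if this set is coherent.

**Definition 5 (Coherent truth).** The relation $\Vdash A$ is defined for admissible $A$ by induction. Atoms, Boolean connectives and world quantifiers have their ordinary clauses in $\mathcal M$. For individual quantifiers:

- $\Vdash\exists xA$ if $\Vdash A[z/x]$ for some $z$ such that $\mathrm{par}(\exists xA)\cup\{z\}$ is coherent;
- $\Vdash\forall xA$ if $\Vdash A[z/x]$ for every $z$ such that $\mathrm{par}(\forall xA)\cup\{z\}$ is coherent.

An induction on formulas shows that the automorphisms of Lemma 3 preserve $\Vdash$.

**Lemma 5 (The program holds).** *The sentences of $\Sigma$, $\mathit{Dom}$, $\mathit{Con}$ and $\Gamma_{k,n}^\epsilon$ are coherently true, and $G_k^\epsilon$ is not. The same holds for the intuitionistic problem, together with its persistence sentences.*

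**Proof.** The frame sentences have their ordinary meaning. The domain sentences hold because $\mathit{In}$ always holds.

A universal closure is coherently true if all admissible instances of its matrix are. Statements (1)–(5) and (7)–(9) hold in $\mathcal M$, and their existential witnesses are not points. So they are coherently true. For (3), take $y_0=0$ and $y_{j+1}=2_j$, and note that $2_{n+1}\ge2(2_n+2)^2$ for $n\ge3$. For (9), the first $2N^2$ bits of $g$ define a map on $U$, and this map violates some vertex.

In (6), a true antecedent has no points among its parameters. We need one coherent point on $u_e$. Take a near-solution $\tau$ whose defect lies on a row not containing $u_e$, and a point on $u_e$ with total $\tau(u_e)$.

In (10), the four points of an admissible instance with true antecedent have a common witness $\tau$. Their vertex is not the defect of $\tau$, because two of their edges lie in its row. Hence their totals sum to $c$. Let $d_i$ be the sum of their $i$th shares. Then $\sum_id_i=c$, and $D_{i,d_i}(\bar y)$ holds at all worlds.

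At a world of color $(i,\delta)$, the bits of four points around a vertex sum to the sum of their $i$th shares, since $\delta$ is even. So $M_i$ is coherently true there. As $F$ is false everywhere, every disjunct of the goal fails at $r$.

On the fork, persistence holds because $B_0$ and $B_1$ are empty at $r$ and the other predicates do not vary. The argument for (1)–(10) applies at every world. Each rational world sees only itself, so the intuitionistic and classical readings of $M_i$ agree there. ∎

### 3.5 Long proofs

An assignment to the free variables of a sequent *refutes* it if the individuals assigned form a coherent set, every antecedent formula is coherently true, and no succedent formula is. A sequent is *irrefutable* if no assignment refutes it. The initial sequents of LK are irrefutable.

**Lemma 6 (Long branch).** *Consider an LK derivation of width at most $k$ from irrefutable sequents. Suppose its end-sequent is refuted by an assignment that uses no points. Then some branch contains more than $2_n$ individual eigenvariable inferences.*

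**Proof.** We walk upward from the end-sequent, maintaining a refuting assignment. At each step we discard variables that are no longer free. A new free variable that is not an eigenvariable receives the number 0 or the world $r$.

Structural rules, Boolean rules and world quantifier rules pass a refutation to some premise, by the ordinary argument. So does cut: the cut formula is admissible under the assignment, and is either coherently true or not.

The rules $(\forall\vdash)$ and $(\vdash\exists)$ for individuals also pass on a refutation. The value of the instantiating variable, together with the parameters of the principal formula, forms a subset of a coherent set. That value therefore lies in the range of the quantifier. None of these steps adds a point.

Now consider $(\exists\vdash)$ for individuals; the case of $(\vdash\forall)$ is dual. Let $X$ be the set of individuals currently assigned, and suppose it has at most $N-2$ points. Under the assignment, the principal formula becomes a coherently true sentence $\exists xA$. Put $Y=\mathrm{par}(\exists xA)$. There is a $z$ such that $Y\cup\{z\}$ is coherent and $\Vdash A[z/x]$.

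The sentence $\exists xA$ mentions at most $k$ worlds besides $r$, and there are $k+1$ parties. Choose a party $j$ that contains none of these worlds. Take the shift $\sigma$ given by Lemma 4, and extend it by Lemma 3 so that it fixes these worlds. Then $\sigma$ fixes every parameter of $\exists xA$, so $\Vdash A[\sigma z/x]$. Also $X\cup\{\sigma z\}$ is coherent. Assigning $\sigma z$ to the eigenvariable, and leaving the rest of the assignment unchanged, refutes the premise. This step adds at most one point.

The derivation is finite, and the walk cannot reach an irrefutable sequent. So it must reach an assignment with at least $N-1=2_n+1$ points. Each point was added at an individual eigenvariable inference. ∎

**Proof of Theorem 2(b).** By Lemma 5, the empty assignment refutes $(*)$, with or without $\mathit{Con}$. Apply Lemma 6. ∎

### 3.6 Modal calculi

One might hope to recover short proofs by enriching the modal language. The next definition covers the usual finite ways of doing so.

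**Definition 6 (Schematic calculus).** A *connective of dimension $d$* is given by a formula $\chi(w_1,\dots,w_d)$. This formula is built from the relations $R_\ell$, equality of worlds, $\epsilon$, and $d$-ary letters $X_1,\dots,X_p$, using Boolean connectives and world quantifiers.

Formulas with such connectives are translated at a $d$-tuple of worlds. Atoms, individual quantifiers and boxes act on the first coordinate. The formula $\chi(A_1,\dots,A_p)$ is translated by substituting the translation of each $A_j$ for $X_j$.

A *schematic calculus of dimension $d$* has finitely many such connectives and finitely many axiom and rule schemes. Schemes may display individual variables, with the usual variable conditions. The calculus is *sound for $\Sigma$* if each scheme preserves truth under all assignments, in every constant-domain model of $\Sigma$ and under every interpretation of its schematic letters.

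The standard Hilbert systems have dimension one, with or without the Barcan formula. So do converse and universal modalities, *since* and *until*, and *actually*. Operators that store and recall a fixed number of worlds have finite dimension. A proof of a problem in such a calculus is a proof of $\bigwedge\Gamma\supset G$.

**Theorem 3 (No finite remedy).** *Let $P_n$ be the problem $\Gamma_{k,n}\vdash G_k$ with $k=\lfloor\log_2n\rfloor$. It has explicit proofs of size $n^{O(1)}$. Its proofs have $\Omega(2_n)$ inferences in each of the following:*

*(i) any schematic calculus that is sound for a frame theory true in some fan;*

*(ii) the structurally-scoped sequent calculi for first-order K, T, K4 and S4, and the prefixed calculi with eigenvariables for Stone's regimes, all with cut;*

*(iii) after erasing boxes, LJ with cut, with or without the constant-domain scheme.*

**Proof.** The upper bound is Theorem 2(a). For the lower bounds I translate each proof into a derivation to which Lemma 6 applies. The sentences of $\Sigma$ and $\mathit{Con}$ may be used as initial sequents, since they are coherently true.

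(i) Let the dimension be $d$. Translate a line $A$ as $\vdash\forall\bar w\,A^{\bar w}$, leaving its individual variables free. This formula has width at most $d$.

By soundness, the conclusion of each scheme follows classically from $\Sigma$, $\mathit{Con}$ and the universal closures of its premises. Fix a proof of this with only atomic cuts. It has width at most $d$, and so do its instantiations by translated formulas. To simulate a step, generalize the premises over the variables displayed in the scheme and instantiate the fixed proof. This takes a bounded number of inferences.

From the last line we obtain $\Gamma^\epsilon\vdash G^\epsilon$ without further individual eigenvariables. Lemma 6 applies once $n$ is large enough that $k\ge d$.

(ii) Translate a structurally-scoped sequent $\Delta\vdash\Theta$ as $\vdash\forall w\,(\bigwedge\Delta^w\supset\bigvee\Theta^w)$. In a prefixed sequent, use one world variable for each prefix, with antecedent atoms recording accessibility. The modal rules then require only reasoning about worlds, and $\mathit{Con}$ discharges the existence guards. Each inference contributes at most one individual eigenvariable inference to a branch, and the width is at most one.

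(iii) Use the same translation of sequents, on the fork. The sequents $R_1(w,v),A^w\vdash A^v$ are irrefutable for every intuitionistic $A$. This follows by induction on $A$, using transitivity for implication and the universal quantifier. Take these sequents as initial. Each LJ inference is then simulated with at most one individual eigenvariable inference. An instance of the constant-domain scheme is obtained by instantiating a fixed proof from $\mathit{Con}$ and persistence. ∎

### 3.7 Frame classes

Say that $\Sigma$ has *bounded branching* if there is a number $b$ such that, in all its frames, every world has at most $b$ successors under each $R_\ell$.

**Theorem 4 (Dichotomy).** *Let $\Sigma$ consist of universal sentences.*

*(a) If $\Sigma$ has bounded branching, every explicit proof of size $s$ can be replaced by one of width at most one and size $2^{2^{O(s)}}$.*

*(b) Otherwise, after renumbering the modalities, Theorem 2 holds over $\Sigma$ for every $k$.*

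**Proof.** Part (a) is proved in Appendix B.

For (b), suppose $R_1$ has unbounded branching. By compactness, some frame of $\Sigma$ has a world $r$ with infinitely many $R_1$-successors other than itself. By Ramsey's theorem and compactness, we may take these to include a sequence indexed by $\mathbb Q$ that is order-indiscernible over $r$ for atomic formulas. The subframe on $r$ and this sequence is a fan. It satisfies $\Sigma$ because $\Sigma$ is universal. ∎

## 4 Assessment and conclusions

Modularity prunes proof search by keeping modules from interacting. The results here show that the same restriction can exclude every proof of elementary size. Thus the close agreement between structural and explicit scope in cut-free deduction does not survive the introduction of lemmas. No fixed number of simultaneously available worlds restores it, unless the frames have bounded branching.

The phenomenon also occurs in ordinary first-order theories built from modules. Erase the boxes from $\Gamma_{k,n}$, add $\neg F$, and add each $M_i$ with its own private copy of $B_0$ and $B_1$. The argument of Section 3.3 refutes this theory in polynomial size for fixed $k$. Now suppose that no quantified subformula in a refutation mentions private predicates of all $k+1$ modules. Read the private predicates of module $i$ at a variable $w_i$, and assign $w_i$ a world of party $i$. Lemma 6 shows that the refutation has more than $2_n$ inferences.

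The results have limits. They are worst-case bounds, and they determine the height of the tower only up to a polynomial. The dichotomy covers universal frame theories, and I have not classified arbitrary elementary classes or the intermediate logics. The lower bounds concern calculi with eigenvariables, and do not extend to lemmas that quantify into Herbrand terms.

For the design of proof systems, the conclusion is that width is a resource in its own right. Width one is enough for completeness, but each additional world that a lemma may hold fixed can save a tower of exponentials.

## A Proof of Lemma 1

*From (1)–(3), an inductive formula $J$ that fails at every $\mathit{Top}$ element yields a contradiction in polynomial size.*

For any formula $I$, define

$$I^+(y)\;=\;\forall x\forall x'\,(E(x,y,x')\wedge I(x)\supset I(x')).$$

If $I$ is inductive, so is $I^+$. The base case follows from (1) and the step property of $I$. For the step, assume $I^+(y)$, $S(y,y')$, $E(x,y',x'')$ and $I(x)$. Statement (2) gives an intermediate $x'$, and two applications of $I^+(y)$ give $I(x'')$.

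Take $y_0,\dots,y_{n+2}$ from (3). Suppose we have formulas $J_0,\dots,J_{n+2}$ with $J_0$ equivalent to $J$ and $J_{i+1}$ equivalent to $J_i^+$. All of them are inductive, so all hold of $y_0$. From $J_{i+1}(y_j)$, $E(y_0,y_j,y_{j+1})$ and $J_i(y_0)$ we obtain $J_i(y_{j+1})$. Starting from $J_{n+2}(y_0)$, we therefore reach $J_0(y_{n+2})$. This contradicts $\mathit{Top}(y_{n+2})$.

It remains to keep the formulas small, since $I^+$ contains $I$ twice. Write $o$ for $y_0$. If $o=y_{n+2}$, the contradiction is immediate from $J(o)$. So assume that these two individuals are distinct, and let $t=o$ represent the truth value *true*. Define

$$H_0(y,t)\;=\;(J(y)\leftrightarrow t=o),$$

$$H_{i+1}(y,t)\;=\;\exists x_1x_2\,\forall x_3x_4\,\exists t_1t_2t_3t_4\,\Big(\beta\wedge\forall z\forall t'\,\big(\textstyle\bigvee_{j=1}^4(z=x_j\wedge t'=t_j)\supset H_i(z,t')\big)\Big),$$

where $\beta$ is

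$$\big(t=o\wedge(E(x_3,y,x_4)\wedge t_3=o\supset t_4=o)\big)\ \vee\ \big(t\ne o\wedge E(x_1,y,x_2)\wedge t_1=o\wedge t_2\ne o\big).$$

Put $J_i(y)=H_i(y,o)$. Since $H_i$ occurs only once in $H_{i+1}$, these formulas have size $O(n+|J|)$. We prove successively that

$$\forall y\forall t\,\big(H_i(y,t)\leftrightarrow(J_i(y)\leftrightarrow t=o)\big).\tag{13}$$

This is immediate for $i=0$. Given (13) for $i$, the last conjunct of $H_{i+1}$ says that $t_j=o$ exactly when $J_i(x_j)$, for each $j$. Such $t_j$ always exist. Hence $H_{i+1}(y,t)$ is equivalent to

$$(t=o\wedge J_i^+(y))\vee(t\ne o\wedge\neg J_i^+(y)).$$

This gives (13) for $i+1$, and also the equivalence of $J_{i+1}$ with $J_i^+$.

The argument has $O(n)$ stages. Each stage instantiates a fixed proof that has no world variables, using formulas of size $O(n+|J|)$. So the total size is polynomial, and the only world variables are those of $J$. ∎

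## B Proof of Theorem 4(a)

*Over a universal frame theory with bounded branching, width can be reduced to one at doubly exponential cost.*

Let $\pi$ be an explicit proof of size $s$, and let $A=\bigwedge\Gamma\supset G$ have modal depth $h\le s$. The plan is to list the relevant worlds, define their predicates without world parameters, and run $\pi$ on the resulting finite frame.

**Listing the worlds.** Let $\mathit{Near}(w)$ say that $w$ is reachable from $\epsilon$ in at most $h$ steps. The bound $b$ on branching has a fixed proof from $\Sigma$.

Start with $v_1=\epsilon$ and proceed breadth first. For each listed world at distance less than $h$, and each relation, distinguish cases on whether it has an unlisted successor. If it does, introduce an eigenvariable for one. The bound on branching closes any case with too many successors. Finally, decide all atoms $R_\ell(v_j,v_l)$ by cases.

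In each remaining case we have distinct worlds $v_1,\dots,v_M$, with $M\le(mb+1)^h$, which provably exhaust $\mathit{Near}$. We also know the frame $\mathcal F$ that they induce on $\{1,\dots,M\}$. If $\mathcal F$ violates $\Sigma$, an instance of a universal axiom closes the case. So assume that $\mathcal F$ satisfies $\Sigma$. This stage uses no individual quantifiers.

**Defining the predicates.** We maintain a partition of $\{1,\dots,M\}$. Each class $C$ has a formula $\theta_C(w)$ that provably holds of just the $v_j$ with $j\in C$. This formula may have individual parameters, but it has no individual quantifiers and no other free world variables. Initially there is one class, defined by $\mathit{Near}$.

For a class $C$ and a predicate $Q(w,\bar x)$ of $\pi$, including $\mathit{In}$, cut on

$$\exists\bar x\,\big(\exists w\,(\theta_C(w)\wedge Q(w,\bar x))\wedge\exists w\,(\theta_C(w)\wedge\neg Q(w,\bar x))\big).\tag{14}$$

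This formula has width zero. If it holds, introduce witnesses $\bar a$ and decide $Q(v_j,\bar a)$ for each $j\in C$. Cases in which all these atoms have the same value are contradictory. In the others, split $C$ by conjoining $Q(w,\bar a)$ or its negation to $\theta_C$.

A branch admits at most $M-1$ splits. So on each branch we reach a partition for which every formula (14) has been assumed false. For $j\in C$, define

$$Q_j(\bar x)\;=\;\exists w\,(\theta_C(w)\wedge Q(w,\bar x)).$$

This has no free world variables. The negation of (14) gives the following equivalence, of width at most one:

$$\forall\bar x\,\big(Q(v_j,\bar x)\leftrightarrow Q_j(\bar x)\big).\tag{15}$$

**Running the proof.** Expand $\pi$ over $\mathcal F$. Replace world quantifiers by conjunctions and disjunctions over $\{1,\dots,M\}$, frame atoms by their truth values, and $Q(j,\bar x)$ by $Q_j(\bar x)$. Make one copy of each sequent for each assignment to its world variables. Each inference is simulated by at most $O(M)$ inferences per copy. The result is a proof of width zero, with size $M^{O(s)}$ times a polynomial in $M$ and $s$.

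The expansion of $\Sigma$ is a true Boolean combination of constants. The expansion of $\mathit{Dom}$ follows from $\mathit{Dom}$ and (15), and likewise for $\mathit{Con}$ if it is assumed. So we obtain the expansion of $A$ at world 1.

Finally, let $B$ be a subformula of $A$ whose modal depth, added to the distance of $v_j$ from $\epsilon$, is at most $h$. By induction on $B$, its expansion at $j$ is provably equivalent to $B^{v_j}$. Atoms use (15), and boxes use the complete list of successors of $v_j$. At an individual quantifier, the only free world variable is $v_j$, so these proofs have width at most one. Taking $B=A$ and $j=1$ gives $A^\epsilon$, and hence $(*)$.

There are $2^{(M+s)^{O(1)}}$ cases in all, and $M\le2^{O(s)}$. The total size is therefore $2^{2^{O(s)}}$. ∎
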